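\documentclass[oneside]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Undecidability of B\"uchi arithmetic with the digits of an algebraic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that, over B\"uchi arithmetic, a sequence without long early repetitions defines six functions on digit positions that send every long interval to many earlier positions. We then use Menger's theorem to interpret the arithmetic of the natural numbers from any such functions. Together these results give a dichotomy: an expansion of B\"uchi arithmetic either interprets $(\N,+,\cdot)$ or defines, among finitely valued sequences, only stammering ones. It follows unconditionally that the digits of any irrational algebraic number, in any base, interpret $(\N,+,\cdot)$ over B\"uchi arithmetic. Thus Cobham's transcendence conjecture extends from finite automata to every decidable expansion of B\"uchi arithmetic.
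\end{abstract}

\maketitle

\section{Introduction}

This paper concerns expansions of \textit{B\"uchi arithmetic,} the structure $\cN_k=(\N,+,V_k)$, where $k\geq 2$ and $V_k(x)$ is the largest power of $k$ dividing $x$.\footnote{We put $V_k(0)=0$. The order on $\N$ is definable from $+$ and will be used freely.}

The sets definable in $\cN_k$ are the $k$-automatic sets, and its theory is decidable \cite{BHMV}. Many proper expansions remain decidable. Indeed, whenever $(\N,<,R)$ has a decidable weak monadic second-order theory, we may add $R$ to $\cN_k$ as a relation between the exponents of powers of $k$. This covers the factorials and the squares \cite{ER}, and also relations of higher arity such as the flip function of Monti and Peron \cite{MP}. In the other direction, Villemaire \cite{Villemaire} and B\`es \cite{Bes97} proved that adding $V_\ell$, or just the powers of $\ell$, defines multiplication when $k$ and $\ell$ are multiplicatively independent. Here we add a predicate whose structure is almost entirely unknown. For a real number $\xi$ and an integer $b\geq 2$, let
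$$d_{\xi,b}(n)=\lfloor b^{n+1}\xi\rfloor \bmod b \qquad (n\in\N)$$
be the sequence of base-$b$ digits of the fractional part of $\xi$.

\begin{thmA}
Let $\xi$ be an irrational real algebraic number, and let $b,k\geq 2$ be integers. Then $(\N,+,V_k,d_{\xi,b})$ interprets $(\N,+,\cdot)$. Its theory is therefore undecidable, and is many-one equivalent to true arithmetic.
\end{thmA}

Cobham \cite{Cobham} claimed in 1968 that $d_{\xi,b}$ is never automatic, in connection with the Hartmanis--Stearns problem of whether the digits of an algebraic irrational can be computed in linear time. This was proved by Adamczewski and Bugeaud \cite{AB}, using a criterion obtained with Luca \cite{ABL}, and it was extended to deterministic pushdown automata by Adamczewski, Cassaigne and Le Gonidec \cite{ACL}. In logical terms, the theorem of \cite{AB} says that $d_{\xi,b}$ is not definable in $\cN_k$. Theorem A says that it is not definable in \textit{any} decidable expansion of $\cN_k$. No model of computation appears in this statement.

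Theorem A would be easy if every finite word occurred in $d_{\xi,b}$, as is conjectured, since the factors would then code all finite sets. But the available lower bounds on the number of factors of length $n$ exceed $n$ only by a small power of $\log n$ \cite{BE, Stephan}. This also separates our problem from the recent undecidability results for expansions of Presburger arithmetic. Hieronymi and Schulz \cite{HS} proved that $(\N,+,k^\N,\ell^\N)$ is undecidable for independent $k$ and $\ell$, although Schulz \cite{Schulz} showed that it does not define multiplication, and Karimov, Nieuwveld and Ouaknine \cite{KNO} turned the argument of \cite{HS} into a general method. That method starts from a theorem asserting that prescribed patterns occur. For algebraic numbers we will instead use only that certain patterns do \textit{not} occur.

The patterns in question are long early repetitions. A sequence is \textit{stammering} if it has prefixes of the form $PRQR$ with $|R|\to\infty$ and $|P|,|Q|=O(|R|)$. Every automatic sequence is stammering, by the pigeonhole principle applied to the states of an automaton. Our main structural result derives the same conclusion with no automaton present. It holds over the structure $\cN_U$ of addition and digits in any \textit{geometric numeration system} $U$ (Definition \ref{numeration}). These systems include the integer bases, the Pisot systems such as Zeckendorf's, and the Ostrowski systems of numbers with bounded partial quotients.

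\begin{thmB}
Let $U$ be a geometric numeration system, and let $\cM$ be any expansion of $\cN_U$. Then either $\cM$ interprets $(\N,+,\cdot)$, or every sequence $a:\N\to\N$ that is definable in $\cM$ and takes finitely many values is stammering.
\end{thmB}

The known transcendence criteria for stammering sequences, which we recall in Fact \ref{criteria}, now apply to every decidable expansion at once.

\begin{cor}
\label{transcendence}
Let $\cM$ be an expansion of $\cN_U$ that does not interpret $(\N,+,\cdot)$, for instance one with a decidable theory. Let $a:\N\to\N$ be definable in $\cM$ and take finitely many values.
\begin{enumerate}[(i)]
\item If $\beta$ is a Pisot or Salem number, for instance an integer $\geq 2$, then $\sum a(n)\beta^{-n}$ lies in $\mathbb{Q}(\beta)$ or is transcendental.
\item If $p$ is a prime exceeding all values of $a$, then $\sum a(n)p^n\in\mathbb{Q}_p$ is rational or transcendental.
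\item If all values of $a$ are positive, then the continued fraction $[0;a(0),a(1),\dots]$ is quadratic or transcendental.
\end{enumerate}
\end{cor}

The proof of Theorem B has a combinatorial half and a logical half, which meet in the following notion. Call a family $f_1,\dots,f_r$ of partial functions from $\N$ to $\N$ \textit{dispersive} if for every $s$ there is a $t$ such that, for all sufficiently large $m$, the set
$$\{f_i(n) : 1\leq i\leq r,\ m\leq n<m+t\}$$
contains at least $s$ numbers smaller than $m$. In section 3 we show that a sequence which is not stammering defines a dispersive family on the digit positions of $U$. In section 4 we prove:

\begin{thmC}
Let $f_1,\dots,f_r$ be a dispersive family. Then $(\N,+,\cdot)$ is interpretable in $(\N,<,f_1,\dots,f_r)$ in weak monadic second-order logic.
\end{thmC}

Undecidability of monadic logic over $(\N,<)$ with an extra function is a classical subject, going back to Robinson \cite{Robinson}, Elgot and Rabin \cite{ER} and Thomas \cite{Thomas}, and the idea of defining a wild function on the powers of $k$ is Villemaire's. Those results assume monotonicity or place conditions on the fibers of the function. We have no such control here, and we rely on connectivity instead. In this respect Theorem C is close to Seese's theorem \cite{Seese} that graphs of unbounded tree-width have undecidable monadic theories when sets of edges may be quantified, and to Halin's work \cite{Halin} on graphs with infinitely many disjoint rays. We will not need a grid theorem, however. Disjoint paths will compare cardinalities directly.

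Theorem A is a short deduction from Theorem B, so we give it now.

\begin{proof}[Proof of Theorem A]
Let $U=(k^n)_{n\in\N}$. The base-$k$ digit function is $k$-automatic, so the structure $\cM=(\N,+,V_k,d_{\xi,b})$ defines the primitives of $\cN_U$. The number $\sum d_{\xi,b}(n)b^{-n}$ is $b$ times the fractional part of $\xi$, so it is algebraic and irrational. By Fact \ref{criteria}(i), the sequence $d_{\xi,b}$ is not stammering. By Theorem B, $\cM$ interprets $(\N,+,\cdot)$, and this reduces true arithmetic to the theory of $\cM$. The converse reduction holds because $V_k$ and $d_{\xi,b}$ are computable and hence definable in $(\N,+,\cdot)$.
\end{proof}

By the dichotomy of Bell, Block Gorman and Schulz \cite{BBS}, the function $V_k$ in Theorem A may be replaced by any $k$-automatic subset of $\N$ that is not definable in $(\N,+,k^\N)$. We do not know how to remove it altogether: the decidability of $(\N,+,d_{\xi,b})$ is not settled here. Nor do we prove that the structure in Theorem A \textit{defines} multiplication. That would require more about algebraic numbers than the absence of repetitions, because we show in section 5 that ``interprets'' cannot be replaced by ``defines'' in Theorem B.

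\section{Preliminaries}

We take $0\in\N$, and intervals are intervals of integers. Definitions and interpretations use no parameters. This is no restriction, as every natural number is definable from the order. Weak monadic second-order logic allows quantification over elements and over finite sets of elements.

A sequence $a:\N\to\N$ is identified with the infinite word $a(0)a(1)\cdots$, and $|R|$ denotes the length of a finite word $R$.

\begin{defn}
A sequence $a$ with finitely many values is \textit{stammering} if there is a constant $c$ such that $a$ has prefixes $PRQR$ with $|P|,|Q|\leq c|R|$ and $|R|$ arbitrarily large.
\end{defn}

The following is the only number theory that we use. Parts (i) and (ii) are from \cite{ABL, AB}, and part (iii) is due to Bugeaud \cite{Bugeaud}. All three rest on the Subspace Theorem.\footnote{The criteria of \cite{ABL, AB} are phrased with prefixes $XY^w$, where $w>1$ is fixed, $|X|=O(|Y|)$ and $|Y|\to\infty$. To obtain these, take $X=P$, $Y=RQ$ and $w=1+1/(c+1)$. The sources exclude eventually periodic sequences, for which the conclusions are classical.}

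\begin{fact}
\label{criteria}
Let $a:\N\to\N$ take finitely many values and be stammering.
\begin{enumerate}[(i)]
\item For every Pisot or Salem number $\beta$, including every integer $\beta\geq2$, the number $\sum a(n)\beta^{-n}$ lies in $\mathbb{Q}(\beta)$ or is transcendental.
\item For every prime $p$ exceeding all values of $a$, the $p$-adic number $\sum a(n)p^n$ is rational or transcendental.
\item If all values of $a$ are positive, then $[0;a(0),a(1),\dots]$ is quadratic or transcendental.
\end{enumerate}
\end{fact}

For $x\neq y$, let $\Delta(x,y)$ be the least $j$ with $a(x+j)\neq a(y+j)$, or $\infty$ if there is none. We will use the failure of stammering in the following form.

\begin{lem}
\label{no_repetition}
Suppose that $a$ is not stammering, and let $\eta>0$. Then for all sufficiently large $N$ we have $\Delta(x,y)<\eta N$ whenever $0\leq x<y\leq N$. In particular, $\Delta(x,y)$ is always finite.
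\end{lem}
\begin{proof}
Suppose that $0\leq x<y\leq N$ and $\Delta(x,y)\geq\eta N\geq 2$. Put $p=y-x$ and $L=\lfloor \eta N/2\rfloor$. The factor of length $p+2L$ starting at $x$ has period $p$. Let $p'$ be the least multiple of $p$ with $p'\geq L$, so that $p'+L<p+2L$. The factor $R$ of length $L$ starting at $x$ then occurs again at $x+p'$. So $a$ has a prefix $PRQR$ with $|P|=x\leq N$ and $|Q|=p'-L<N$. If this happens for infinitely many $N$, then $a$ is stammering.
\end{proof}

Next we describe the base structures.

\begin{defn}
\label{numeration}
A \textit{geometric numeration system} is a sequence of integers $U=(u_n)_{n\in\N}$ with $u_0=1$ for which there are real numbers $C\geq\rho>1$ such that $\rho u_n\leq u_{n+1}\leq Cu_n$ for all $n$. Every $x\in\N$ has a unique \textit{greedy expansion} $x=\sum_n x_nu_n$, with $x_n\in\N$ and $\sum_{n<m}x_nu_n<u_m$ for all $m$. We call $x_n$ the \textit{digit of $x$ in position $n$}. The structure $\cN_U$ is the expansion of $(\N,+)$ by the set $\{u_n:n\in\N\}$ and the partial function $(u_n,x)\mapsto x_n$.
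\end{defn}

Three properties of greedy expansions are immediate. Every digit is less than $C$. A number is less than $u_m$ exactly when its digits vanish in all positions $n\geq m$. Finally, if $x\neq y$, then $x<y$ exactly when $x_n<y_n$ at the largest position $n$ where their digits differ.

We say that a partial function $f$ from $\N$ to $\N$ is \textit{positionally definable} in an expansion $\cM$ of $\cN_U$ if $\cM$ defines the partial function $u_n\mapsto u_{f(n)}$.

\begin{lem}
\label{coding}
Let $f_1,\dots,f_r$ be positionally definable in $\cM$. Then $\cM$ interprets the structure $(\N,<,f_1,\dots,f_r)$ together with the sort of all finite subsets of $\N$ and the membership relation.
\end{lem}
\begin{proof}
We represent $n$ by $u_n$. Choose an integer $g\geq1$ with $(1-\rho^{-g})^{-1}<\rho$. Let a $g$-tuple of numbers represent the finite set of positions in which at least one of them has a nonzero digit. Membership is then definable, and so is equality of the represented sets.

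It remains to represent a given finite set $X$. For $0\leq i<g$, let $X_i$ consist of the elements of $X$ congruent to $i$ modulo $g$, and put $y_i=\sum_{n\in X_i}u_n$. If $n$ is the largest element of $X_i$ below some $m$, then
$$\sum_{j\in X_i,\ j<m}u_j\leq u_n(1+\rho^{-g}+\rho^{-2g}+\cdots)<\rho u_n\leq u_m.$$
So the sum defining $y_i$ is its greedy expansion, and $(y_0,\dots,y_{g-1})$ represents $X$.
\end{proof}

Finally, we recall Menger's theorem, which holds in infinite graphs in the form below \cite[Sections 3.3 and 8.4]{Diestel}. A path \textit{from $A$ to $B$} is a finite path whose first vertex is in $A$ and whose last vertex is in $B$. It may consist of a single vertex. Disjoint paths have no vertex in common.

\begin{fact}
\label{menger}
Let $A$ and $B$ be sets of vertices of a graph, and let $w\in\N$. If no set of fewer than $w$ vertices meets every path from $A$ to $B$, then there are $w$ pairwise disjoint paths from $A$ to $B$.
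\end{fact}

\section{A Dispersion Result on Sequences without Repetitions}

Suppose that $a$ is not stammering, and consider $t$ consecutive positions starting at a large position $m$. By Lemma \ref{no_repetition}, the tails of $a$ beginning at $u_m,\dots,u_{m+t-1}$ are distinguished from one another within their first $u_m$ letters. Many different offsets are needed to distinguish them, and many different digit positions below $m$ are needed to distinguish those offsets. This associates many earlier positions with the given interval.

The difficulty is that the association must be made by a fixed finite list of functions of one variable, working for all $m$ and $t$ at once. Comparing each tail with the next one is not enough: their first difference might always lie at the same offset. We will instead compare each tail with the nearest lexicographically smaller tail on either side.

Let $\Lambda$ be a linearly ordered set and $\Sigma$ a finite linearly ordered alphabet. Let $(w_i)_{i\in I}$, with $I\subseteq\N$, be a family of distinct words $\Lambda\to\Sigma$, any two of which have a least point of disagreement $\delta(w_i,w_j)\in\Lambda$. We order these words lexicographically. The \textit{left neighbor} of $i\in I$ is the largest $j\in I$ with $j<i$ and $w_j<w_i$. Its \textit{right neighbor} is the least $j\in I$ with $j>i$ and $w_j<w_i$. Either may fail to exist.

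\begin{lem}
\label{tree}
Suppose that $I$ is finite and $|\Sigma|\leq\sigma$, where $\sigma\geq 2$. Let
$$D=\{\delta(w_i,w_j) : i\in I \text{ and $j$ is a left or right neighbor of } i\}.$$
If $|I|\geq 2^{\sigma^s}$, then $|D|>s$.
\end{lem}
\begin{proof}
We may assume that $I=[1,t]$. Form the Cartesian tree of the family \cite{Vuillemin}. Its root is the index of the least word, and its two subtrees are formed in the same way from the indices to the left and to the right of the root.

By induction on depth, the subtree rooted at $i$ occupies an interval $[l,l']$ on which $w_i$ is the least word, and each of $l-1$ and $l'+1$ that belongs to $I$ is an ancestor of $i$. If $i$ is not the root, its parent is one of these two indices. Ancestors carry smaller words, so the parent of $i$ is a neighbor of $i$.

Let $v_1<\dots<v_h$ be the words along a longest branch. Each $\delta(v_j,v_{j+1})$ lies in $D$. So the restrictions of $v_1,\dots,v_h$ to $D$ are strictly increasing in the lexicographic order of $\Sigma^D$, and $h\leq\sigma^{|D|}$. Since the tree is binary,
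$$2^{\sigma^s}\leq t<2^h\leq 2^{\sigma^{|D|}}. \qedhere$$
\end{proof}

We apply this lemma twice, first to tails of $a$ and then to digit strings of offsets. The same offset may arise many times, and we deal with this by passing to first occurrences.

\begin{prop}
\label{dispersion}
Let $U$ be a geometric numeration system, and let $a:\N\to\N$ take finitely many values. If $a$ is not stammering, then there is a dispersive family of six partial functions that are positionally definable in $(\cN_U,a)$.
\end{prop}
\begin{proof}
Let $w_n$ be the word $j\mapsto a(u_n+j)$, indexed by $\N$ in its usual order. These words are distinct by Lemma \ref{no_repetition}. Write $n^-$ and $n^+$ for the left and right neighbors of $n$ in the family $(w_n)_{n\in\N}$. For each sign $\varepsilon\in\{-,+\}$, and each $n$ for which $n^\varepsilon$ exists, put
\begin{align*}
g_\varepsilon(n)&=\Delta(u_n,u_{n^\varepsilon}),\\
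p_\varepsilon(n)&=\min\{n' : g_\varepsilon(n')=g_\varepsilon(n)\}.
\end{align*}
Let $Z_\varepsilon$ be the range of $p_\varepsilon$. The function $g_\varepsilon$ is injective on $Z_\varepsilon$.

For $n\in Z_\varepsilon$, let $n'$ be the nearest element of $Z_\varepsilon$ to the left of $n$ with $g_\varepsilon(n')<g_\varepsilon(n)$. If it exists, let $q_{\varepsilon,-}(n)$ be the largest position in which the digits of $g_\varepsilon(n)$ and $g_\varepsilon(n')$ differ. Define $q_{\varepsilon,+}(n)$ in the same way, looking to the right.

The function $\Delta$ and the lexicographic comparison of tails are definable from $+$ and $a$. Hence the partial functions $u_n\mapsto g_\varepsilon(n)$ are definable, and the six functions
$$p_-,\quad p_+,\quad q_{-,-},\quad q_{-,+},\quad q_{+,-},\quad q_{+,+}$$
are positionally definable. We show that they are dispersive.

Let $\sigma\geq 2$ be an integer exceeding $C$ and all values of $a$. Given $s$, put
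$$t'=2^{\sigma^s},\qquad t=2^{\sigma^{2(s+t')}}.$$
Let $m$ be large and $I=[m,m+t)$. We apply Lemma \ref{no_repetition} with $\eta=C^{-t}$ and $N=u_{m+t}$. Since $\eta N\leq u_m$, it gives
\begin{equation}
\label{small_offsets}
\Delta(u_n,u_{n'})<u_m\quad\text{for all distinct } n,n'\in I.
\end{equation}

Since $I$ is an interval, a neighbor in the family $(w_n)_{n\in I}$ is also the corresponding neighbor in $(w_n)_{n\in\N}$. By Lemma \ref{tree} and (\ref{small_offsets}), the functions $g_-$ and $g_+$ together take more than $2(s+t')$ values less than $u_m$ on $I$. Fix a sign $\varepsilon$ for which $g_\varepsilon$ takes at least $s+t'$ such values on $I$.

The first occurrences of these values are distinct. They belong to $p_\varepsilon(I)$ and are less than $m+t$. If at least $s$ of them are less than $m$, we are done. Otherwise more than $t'$ of them lie in $I$, so the set
$$I'=\{n\in Z_\varepsilon\cap I : g_\varepsilon(n)<u_m\}$$
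has more than $t'$ elements.

For $n\in I'$, regard the digits of $g_\varepsilon(n)$ as a word indexed by $\N$ in the \textit{reverse} order. These words are distinct. The first disagreement of two of them is the largest position in which they differ, and their lexicographic order is the numerical order.

Let $n'$ be a neighbor of $n$ in this family. Suppose that $n''\in Z_\varepsilon$ lies strictly between $n$ and $n'$ and that $g_\varepsilon(n'')<g_\varepsilon(n)$. Then $n''\in I$ and $g_\varepsilon(n'')<u_m$, so $n''\in I'$, contrary to the choice of $n'$. Thus $n'$ is the element used in the definition of $q_{\varepsilon,-}(n)$ or of $q_{\varepsilon,+}(n)$, and the first disagreement of the two words is the value of that function. This value is less than $m$, because $g_\varepsilon(n)$ and $g_\varepsilon(n')$ are less than $u_m$.

By Lemma \ref{tree}, therefore, $q_{\varepsilon,-}$ and $q_{\varepsilon,+}$ together take more than $s$ values less than $m$ on $I'\subseteq I$.
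\end{proof}

\section{An Interpretation of Arithmetic from a Dispersive Family}

Fix a dispersive family $f_1,\dots,f_r$, and let $f_0$ be the successor function. In this section, ``definable'' refers to weak monadic second-order logic over $(\N,<,f_1,\dots,f_r)$.

Let $\Gamma$ be the undirected graph on $\N$ with an edge between $n$ and $f_i(n)$ whenever $0\leq i\leq r$ and $f_i(n)$ is defined and different from $n$. Vertices of $\Gamma$ may have infinite degree. Because of $f_0$, every interval induces a connected subgraph.

\begin{defn}
Finite sets $S,T\subseteq\N$ are \textit{linked} if $|S|=|T|$ and there are $|S|$ pairwise disjoint paths from $S$ to $T$ in $\Gamma$. A finite set $S$ is \textit{free} if for every $n$ it is linked to some subset of $[n,\infty)$.
\end{defn}

By discarding paths, we see that every subset of a free set is free. We will represent a natural number by the free sets of that size. Four claims are needed for this:

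\begin{enumerate}
\item Being linked and being free are definable.
\item Free sets of the same size are linked.
\item A bounded number of vertices cannot cut a long initial interval off from the large integers.
\item There are free sets of every size.
\end{enumerate}

\begin{clm}
\label{linked_definable}
The relation ``$S$ and $T$ are linked'' is definable, and so is the class of free sets.
\end{clm}
\begin{proof}
A tuple $X=(X_0,\dots,X_r)$ of finite sets codes the edges $\{n,f_i(n)\}$ of $\Gamma$ with $n\in X_i$. Every finite set of edges has such a code. Write $x\sim_X y$ if $x$ and $y$ are joined by a path of edges coded by $X$. The classes of $\sim_X$ are finite. So $x\sim_X y$ holds if and only if every finite set that contains $x$ and is closed under the coded edges contains $y$. This is a definable condition.

We assert that $S$ and $T$ are linked if and only if, for some $X$, every element of $S$ is $\sim_X$-equivalent to exactly one element of $T$, and every element of $T$ to exactly one element of $S$.

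If $S$ and $T$ are linked, then every element of $S$ begins one of the disjoint paths and every element of $T$ ends one. So each path contains exactly one element of each set, and we may let $X$ code the edges of the paths. Conversely, given $X$, the relation $\sim_X$ is a bijection from $S$ to $T$, and distinct pairs lie in distinct classes. Choosing a path within each of these classes shows that $S$ and $T$ are linked.

Freeness is now definable directly from its definition.
\end{proof}

\begin{clm}
\label{free_linked}
Two free sets are linked if and only if they have the same size.
\end{clm}
\begin{proof}
Linked sets have the same size by definition. Let $S$ and $T$ be free sets of size $w$, and let $Z$ be a set of fewer than $w$ vertices. Choose $n$ larger than every element of $Z$. There are $w$ disjoint paths from $S$ to $[n,\infty)$, so one of them avoids $Z$. The same holds for $T$. The interval $[n,\infty)$ is connected and avoids $Z$, so some path from $S$ to $T$ avoids $Z$. By Fact \ref{menger}, $S$ and $T$ are linked.
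\end{proof}

The next claim is the only place where the family is required to be dispersive. Deleting $w$ vertices leaves at most $w+1$ intervals. On the other hand, every long interval far from the origin is joined to a fairly long interval further to the left, and this step can be repeated more than $w$ times.

\begin{clm}
\label{no_small_cut}
For every $w\in\N$ there is an $M\in\N$ with the following property. If $Z\subseteq\N$ and $|Z|\leq w$, then the component of $\Gamma-Z$ containing all sufficiently large integers meets $[0,M]$.
\end{clm}
\begin{proof}
Put $t_0=1$. For $j=0,\dots,w$ in turn, apply the definition of a dispersive family with
$$s_j=w+(w+1)t_j.$$
This gives $t_{j+1}$ and $m_j$ such that, for every $m\geq m_j$, at least $s_j$ vertices less than $m$ are adjacent to the interval $[m,m+t_{j+1})$. Let $M=\max(m_0,\dots,m_w)$.

Let $|Z|\leq w$, and call the maximal intervals of $\N\setminus Z$ \textit{pieces.} There are at most $w+1$ pieces, and exactly one is infinite. The component $Y$ of $\Gamma-Z$ containing the infinite piece is a union of pieces. Suppose that $Y$ does not meet $[0,M]$. We will find pieces $J_{w+1},J_w,\dots,J_0$ in $Y$, each to the left of the preceding one, with $|J_j|\geq t_j$.

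Let $J_{w+1}$ be the infinite piece. Given $J_{j+1}$, let $m$ be its least element. Then $m>M\geq m_j$ and $[m,m+t_{j+1})\subseteq J_{j+1}$. So at least $s_j$ vertices less than $m$ are adjacent to $J_{j+1}$. At least $(w+1)t_j$ of them are outside $Z$, and hence in $Y$. One piece therefore contains at least $t_j$ of them. This piece lies in $Y$ and to the left of $J_{j+1}$, and we take it as $J_j$.

We have found $w+2$ distinct pieces, which is a contradiction.
\end{proof}

\begin{clm}
\label{free_exist}
There are free sets of every finite size.
\end{clm}
\begin{proof}
The empty set is free. Given $w\in\N$, take $M$ from Claim \ref{no_small_cut}. For each $n$, that claim shows that no set of at most $w$ vertices meets every path from $[0,M]$ to $[n,\infty)$. By Fact \ref{menger}, there are $w+1$ disjoint such paths. Let $S_n\subseteq[0,M]$ be the set of their first vertices. Some set $S$ equals $S_n$ for infinitely many $n$. This set is free and has size $w+1$.
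\end{proof}

We can now compare the sizes of arbitrarily large ordered sets. It is well known that this yields addition and multiplication; see \cite{Robinson} and \cite[Proposition 3.1]{Bes13}. We give the argument in the form we need.

\begin{thmC}
Let $f_1,\dots,f_r$ be a dispersive family. Then $(\N,+,\cdot)$ is interpretable in $(\N,<,f_1,\dots,f_r)$ in weak monadic second-order logic.
\end{thmC}
\begin{proof}
The domain of the interpretation is the class of free sets, which is definable by Claim \ref{linked_definable}. By Claim \ref{free_exist}, the map $S\mapsto|S|$ takes it onto $\N$. By Claims \ref{linked_definable} and \ref{free_linked}, the relation $|S|=|T|$ is definable on this domain.

Let $A$, $B$ and $S$ be free, and recall that all subsets of $S$ are then free. We have $|S|=|A|+|B|$ if and only if $S$ is the disjoint union of a set linked to $A$ and a set linked to $B$.

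If $A$ is empty, then $|S|=|A|\cdot|B|$ says that $S$ is empty. If $A$ is nonempty, it says that $S$ can be cut into $|B|$ consecutive blocks of size $|A|$. Marking the least element of each block, we see that this holds if and only if there is a set $T\subseteq S$ such that:
\begin{enumerate}[(i)]
\item $T$ is linked to $B$;
\item every element of $S$ is greater than or equal to some element of $T$;
\item for every $x\in T$, the set $\{y\in S : x\leq y \text{ and } T\cap(x,y]=\varnothing\}$ is linked to $A$.
\end{enumerate}
All these conditions are definable.
\end{proof}

The dichotomy follows.

\begin{thmB}
Let $U$ be a geometric numeration system, and let $\cM$ be any expansion of $\cN_U$. Then either $\cM$ interprets $(\N,+,\cdot)$, or every sequence $a:\N\to\N$ that is definable in $\cM$ and takes finitely many values is stammering.
\end{thmB}
\begin{proof}
Suppose that $\cM$ defines a finitely valued sequence that is not stammering. By Proposition \ref{dispersion}, some dispersive family $f_1,\dots,f_6$ is positionally definable in $\cM$. By Lemma \ref{coding}, $\cM$ interprets $(\N,<,f_1,\dots,f_6)$ together with its finite subsets. By Theorem C, this two-sorted structure interprets $(\N,+,\cdot)$.
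\end{proof}

Corollary \ref{transcendence} is immediate from Theorem B and Fact \ref{criteria}.

\section{An Undefinability Result for Multiplication}

Schulz's theorem \cite{Schulz} shows that an expansion of Presburger arithmetic by sets of powers can be undecidable without defining multiplication. A similar gap occurs in Theorem B. Below, $\log^*n$ is the number of times that $\log_2$ must be applied to $n$ to reach a value at most $1$.

\begin{prop}
There is a computable set $A\subseteq\N$ whose characteristic sequence is not stammering, but such that $(\N,+,V_2,A)$ does not define multiplication.
\end{prop}
\begin{proof}
For $n\geq 9$ put $h=h(n)=\log^*n$, so that $h\geq 3$ and $3h\leq n$. Let $A$ consist of the numbers
$$2^n+2^{n-h}j+2^{n-3h}j(2^h-j)\qquad(n\geq 9,\ 0\leq j<2^h).$$
For $j=2^h$ this expression equals $2^{n+1}$. So the gaps between consecutive elements of $A$ are the numbers
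$$2^{n-h}+2^{n-3h}(2^h-2j-1)\qquad(n\geq 9,\ 0\leq j<2^h).$$
Such a gap lies between $\frac78 2^{n-h}$ and $\frac98 2^{n-h}$, and its $2$-adic valuation is $n-3h$. It therefore determines $n-h$ and $n-3h$, and then $n$ and $j$. Thus no gap occurs twice. Also, the gap following $x\in A$ is $o(x)$.

Now consider prefixes $PRQR$ of the characteristic sequence with $|P|,|Q|=O(|R|)$. If $|R|$ is large, the second occurrence of $R$ contains two consecutive elements of $A$. The gap between them is repeated in the first occurrence of $R$, which is impossible. So the sequence is not stammering.

For the undefinability we use a count in the style of Myhill and Nerode. Given $X\subseteq\N^d$ and $m\in\N$, let $\iota_X(m)$ be the number of distinct sets
$$X_x=\{y\in\N^d : x+2^my\in X\},\qquad x\in[0,2^m)^d.$$
Taking complements, permuting or identifying variables, and adding dummy variables do not increase $\iota$. We have $\iota_{X\cap Y}\leq\iota_X\iota_Y$. If $Y$ is the projection of $X$ that forgets the last coordinate, then $Y_x$ is determined by the collection $\{X_{(x,x')}:x'<2^m\}$, so $\iota_Y\leq 2^{\iota_X}$.

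The graphs of $+$ and $V_2$ are recognized by automata reading the least significant digit first, so for them $\iota$ is bounded. To bound $\iota_A$, let $m$ be large. For $m\leq n\leq 2^m$ we have $h(n)\leq h(m)+1$, and for $n>2^m$ we have $n-3h(n)\geq m$. So every element of $A$ that is at least $2^m$ is divisible by $2^{m-3h(m)-3}$. If $x<2^m$ is not divisible by this number, then $A_x\subseteq\{0\}$. Hence
$$\iota_A(m)\leq 2^{3h(m)+3}+2.$$
By induction on formulas, for every definable $X$ the function $\iota_X(m)$ is eventually bounded by a fixed iterate of the exponential function applied to $\log^*m$. In particular, $\iota_X(m)<2^m$ for large $m$.

Let $X$ be the graph of multiplication, and let $x,x'<2^m$. Then $(0,1,x')\in X_{(x,0,0)}$ if and only if $x=x'$. So $\iota_X(m)\geq 2^m$ for all $m$, and $X$ is not definable.
\end{proof}

By Theorem B, the structure $(\N,+,V_2,A)$ nevertheless interprets $(\N,+,\cdot)$.

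\end{document}
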